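\documentclass[12pt,a4paper]{amsart}
\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\e}{\varepsilon}
\newcommand{\Fix}{\mathrm{Fix}}

\begin{document}
\title[Conjugacy in finite index subgroups]{Conjugacy separability can fail in every proper subgroup of finite index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a conjugacy separable group $T$ in which no proper subgroup of finite index is conjugacy separable. The group $T$ has a finite classifying space and embeds in a right angled Artin group. It can be chosen so that all of its finite index subgroups have solvable conjugacy problem, or so that none of the proper ones does. This strengthens a theorem of A. Martino and A. Minasyan.
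\end{abstract}

\maketitle

\section{Introduction}

How much of the conjugacy relation of an infinite group is visible in its finite quotients? A group is called \emph{conjugacy separable} if all of it is, that is, if any two non-conjugate elements have non-conjugate images in some finite quotient. Equivalently, every conjugacy class is closed in the profinite topology. The property has an algorithmic consequence, found by A. Mal'cev \cite{Malcev}: the conjugacy problem is solvable in every finitely presented conjugacy separable group.

Both properties may be lost on passing to a subgroup of finite index. For the conjugacy problem this was discovered by D. Collins and C. Miller \cite{CM}. For conjugacy separability, S. Chagas and P. Zalesskii \cite{CZ} gave an infinitely generated example. A. Martino and A. Minasyan \cite[Thm. 1.1]{MM} then constructed, for each $m\ge 2$, a finitely presented conjugacy separable subgroup of a right angled Artin group that has a non-(conjugacy separable) subgroup of index $m$, both groups having solvable conjugacy problem. Later Minasyan \cite{Min-fibre} found such a group, with $m=2$, all of whose finite index normal overgroups are conjugacy separable. He also produced a finitely presented group in which every finite index subgroup is conjugacy separable, but which has an overgroup of index $2$ with unsolvable conjugacy problem.

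These constructions aim at one particular subgroup or overgroup. Our purpose is to show that conjugacy separability can be lost in all proper finite index subgroups at once. Recall that a group is \emph{of type $F$} if it has a finite Eilenberg--MacLane complex. Such a group is, in particular, finitely presented.

\begin{thm}\label{thm:main}
There exists a conjugacy separable group $T$ such that no proper finite index subgroup of $T$ is conjugacy separable. The group $T$ is of type $F$, embeds in a right angled Artin group, and has subgroups of every finite index. Moreover, $T$ can be chosen to have either one of the following properties:
\begin{itemize}
\item[(A)] every finite index subgroup of $T$ has solvable conjugacy problem;
\item[(B)] every proper finite index subgroup of $T$ has unsolvable conjugacy problem.
\end{itemize}
\end{thm}

Version (A) contains the theorem of Martino and Minasyan, with a single group serving for all $m$ and for all subgroups of index $m$, and with type $F$ in place of finite presentability. In version (B) the group $T$ itself has solvable conjugacy problem, by Mal'cev's theorem, so we also get the extreme form of the phenomenon of Collins and Miller. In addition, (B) provides subgroups of type $F$ in a right angled Artin group that have unsolvable conjugacy problem. Finitely presented subgroups of this kind were found by M. Bridson \cite{Bridson}.

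The embedding in Theorem \ref{thm:main} cannot be made much better. Indeed, all finite index subgroups are conjugacy separable in any virtual retract of a right angled Artin group \cite{Min-RAAG} and in any finitely presented residually free group \cite{CZ}.

The examples of \cite{MM} are fibre products coming from Rips's construction. We instead build an explicit non-compact cube complex of finite homotopy type, whose vertices carry integer polynomials. Its fundamental group $T$ contains an element $x_f$ for each polynomial $f$ of bounded degree. When $f$ has an integer zero, $x_f$ commutes with a conjugate of a prescribed generator of $T$. When $f$ has no integer zeros, the centralizer of $x_f$ is typically cyclic. Finite quotients cannot tell the difference if $f$ has a zero modulo every integer, as $(2\xi+1)(3\xi+1)$ does. They then see a centralizer which is too large. This does not harm the conjugacy classes of $T$, but it does harm those of any finite index subgroup that misses the generator.

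Several of the ingredients have a history. The use of oversized profinite centralizers comes from \cite{CZ} and \cite[Sec. 3]{Min-RAAG}. Orbit problems were turned into conjugacy problems in \cite{Miller,BMV}, and the failure of local-global principles in nilpotent groups is familiar from \cite{LW}. Our complex has finite homotopy type for the same reason as in the work of M. Bestvina and N. Brady \cite{BB}, and its twisting imitates the horizontal surfaces of \cite{RW,NW}. A different use of arithmetic inside right angled Artin groups, for the membership problem, appears in \cite{Kaz}.

Section \ref{sec:block} describes a building block, and six copies of it are assembled into $T$ in Section \ref{sec:constr}. We prove that $T$ is conjugacy separable in Section \ref{sec:cs}, and that its proper finite index subgroups are not in Section \ref{sec:fi}. Section \ref{sec:cp} deals with the conjugacy problem and completes the proof of Theorem \ref{thm:main}.

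\section{Preliminaries}

We write $x^h:=h^{-1}xh$, and all actions are on the right.

Let $\cA$ be a finite set of \emph{letters}, in which certain pairs of distinct letters are declared to commute, and let $A=A(\cA)$ be the resulting right angled Artin group. For $\Sigma\subseteq\cA$ put $A_\Sigma:=\langle\Sigma\rangle$. A word is \emph{reduced} if no shorter word represents the same element. The \emph{support} of an element is the set of letters in a reduced word for it. A \emph{swap} interchanges two adjacent commuting letters, and a \emph{cycling} moves the first letter to the end. A word is \emph{cyclically reduced} if it remains reduced after any sequence of swaps and cyclings.

We use the following standard facts (see \cite{Servatius} and \cite[Sec. 2]{CGW}). Any word can be transformed into any reduced word for the same element by swaps and free cancellations. Cyclically reduced words representing conjugate elements are related by swaps and cyclings. Finally, a non-trivial cyclically reduced $w$ factors as $w_1^{n_1}\cdots w_l^{n_l}$, where $n_a\ge1$, the $w_a$ are cyclically reduced and are not proper powers, and their supports are the components of the non-commutation graph on the support of $w$. By the centralizer theorem of H. Servatius,
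\begin{equation}\label{eq:cent}
C_A(w)=Z\times A_\Sigma,\qquad Z:=\langle w_1,\dots,w_l\rangle\cong\Z^l,
\end{equation}
where $\Sigma$ consists of the letters outside the support of $w$ that commute with every letter of this support.

We call a cube complex $X$ \emph{labelled} if it is equipped with a combinatorial local isometry to the Salvetti complex of $A$. Concretely, the edges are oriented and labelled by letters, and
\begin{itemize}
\item in every cube, parallel edges have the same label and orientation, while different directions carry commuting letters;
\item at each vertex, every $s\in\cA^{\pm1}$ can be read along at most one edge;
\item edges at a vertex whose letters pairwise commute span a unique corner of a cube.
\end{itemize}
Such a complex is non-positively curved, so its components are aspherical, and reading labels embeds $\pi_1(X,o)$ in $A$ (see \cite{HW,CGW}).

An element $g\in A$ is \emph{readable} at a vertex $y$ if some word for $g$ labels a path starting at $y$. Swaps and cancellations can be performed on paths without moving their endpoints. Hence every reduced word for $g$ then labels a path from $y$, and the endpoint $y\cdot g$ is well defined. We identify $\pi_1(X,o)$ with the group of readable $g$ such that $o\cdot g=o$. Completing squares one at a time, we see that
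\begin{equation}\label{eq:rect}
gh \text{ is readable at } y \iff g \text{ and } h \text{ are both readable at } y,
\end{equation}
provided that the supports of $g$ and $h$ are disjoint and commute. Let $\Fix(w)$ be the set of vertices at which $w$ labels a closed path.

\begin{lemma}\label{lem:loops}
Let $X$ be a labelled complex and $H:=\pi_1(X,o)$.
\begin{itemize}
\item[(a)] Let $w,Z,\Sigma$ be as in \eqref{eq:cent} and $y\in\Fix(w)$. If $h\in C_A(w)$ is readable at $y$, then $y\cdot h\in\Fix(w)$. Every $z\in Z$ is readable at $y$, and a word over $\Sigma^{\pm1}$ can be read from $y$ if and only if it can be read from $y\cdot z$.
\item[(b)] If $x,x'\in H\setminus\{1\}$ are conjugate in $A$, then $x=gwg^{-1}$ and $x'=g'wg'^{-1}$, where $w$ is cyclically reduced and $g,g'$ are readable at $o$.
\item[(c)] For any such $w,g,g'$, the vertices $y:=o\cdot g$ and $y':=o\cdot g'$ lie in $\Fix(w)$. The elements $x,x'$ are conjugate in $H$ if and only if some path from $y$ to $y'$ has its label in $C_A(w)$. Moreover, $g^{-1}C_H(x)g$ is the set of elements of $C_A(w)$ that label closed paths at $y$.
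\end{itemize}
\end{lemma}

\begin{proof}
(a) The element $h^{-1}wh=w$ labels a closed path at $y\cdot h$. All powers of $w$ are readable at $y$. By \eqref{eq:rect} so are all powers of each $w_a$, and therefore all elements of $Z$. The last claim follows by applying \eqref{eq:rect} to one letter at a time.

(b) Swaps, cancellations and cyclings take closed paths to closed paths, and a cycling moves the base point along an edge. These moves take words for $x$ and for $x'$ to one and the same $w$.

(c) The first claim is clear. An element $h$ belongs to $H$ and satisfies $x^h=x'$ exactly when $g^{-1}hg'$ labels a path from $y$ to $y'$ and commutes with $w$. This gives the other two claims.
\end{proof}

F. Haglund and D. Wise \cite{HW} proved that the fundamental group of a compact connected labelled complex is a virtual retract of a right angled Artin group. Minasyan \cite[Cor. 2.1]{Min-RAAG} proved that such virtual retracts are conjugacy separable. Thus we have

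\begin{lemma}\label{lem:compact}
The fundamental group of a compact connected labelled complex is conjugacy separable.
\end{lemma}

\begin{lemma}\label{lem:orbit}
Let $H\le {\rm GL}(n,\Z)$ be virtually polycyclic and $u,v\in\Z^n$. If $v\notin uH$, then $v\notin uH+N\Z^n$ for some $N\in\N$. Consequently, given $u$, $v$ and generators of $H$, one can decide whether $v\in uH$.
\end{lemma}

\begin{proof}
The elements $u,v$ are not conjugate in $\Z^n\rtimes H$. Virtually polycyclic groups are conjugacy separable \cite{Rem,Formanek}, so $u,v$ are not conjugate in some finite quotient, and we let $N$ be its order. For the algorithm, search simultaneously for such an $N$ and for an element of $H$ taking $u$ to $v$.
\end{proof}

\section{The building block}\label{sec:block}

Fix integers $k\ge1$ and $d\ge4$. Let $V$ be the additive group of polynomials of degree at most $d$ in $\Z[\xi_1,\dots,\xi_k]$. Let $\mathcal M$ be its basis of monomials, and put $U:=\{f\in V\mid f(0)=0\}$. For $n\in\Z^k$ set $(\tau^nf)(\xi):=f(\xi+n)$. Since $\tau^n-1$ lowers degrees, the affine maps $f\mapsto\tau^nf+b$, with $n\in\Z^k$ and $b\in V$, are unipotent and form a finitely generated nilpotent group $V\rtimes\Z^k$. We write $\mathbf 1_r$ for the $r$-th standard basis vector of $\Z^k$, and $\e\eta$ for the coordinatewise product of $\e,\eta\in\{0,1\}^k$.

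Let $\cB$ be the set of letters
$$t_{r,a},\qquad p_\delta,\qquad e_{\e,\delta,\mu}\qquad\bigl(1\le r\le k;\ \ a,\delta\in\{0,1\};\ \ \e\in\{0,1\}^k;\ \ \mu\in\mathcal M\bigr),$$
in which exactly the following pairs commute:
\begin{itemize}
\item $t_{r,a}$ commutes with $p_0$, with $p_1$, and with $t_{r',a'}$ for $r'\ne r$;
\item any two $e$-letters commute;
\item $e_{\e,\delta,\mu}$ commutes with $p_\delta$ and with $t_{1,\e_1},\dots,t_{k,\e_k}$.
\end{itemize}
Set $\Omega:=\{0,1\}^k\times V$ and $o:=(0,0)$. We call $\eta$ the \emph{layer} of the point $(\eta,f)$. Define
\begin{align*}
(\eta,f)\cdot p_\delta&:=(\eta,f),\\
(\eta,f)\cdot e_{\e,\delta,\mu}&:=(\eta,f+\tau^{\e\eta}\mu),\\
(\eta,f)\cdot t_{r,a}&:=(\eta+\mathbf 1_r,\tau^{a\mathbf 1_r}f)\quad\text{if }\eta_r=0,
\end{align*}
and extend $t_{r,a}$ to an involution of $\Omega$. Commuting letters give commuting permutations. The only case needing a computation is that of $e_{\e,\delta,\mu}$ and $t_{r,\e_r}$, where it follows from $\tau^{\e_r\mathbf 1_r}\tau^{\e\eta}=\tau^{\e(\eta+\mathbf 1_r)}$. Thus $A(\cB)$ acts on $\Omega$. For $N\ge2$ it also acts on $\Omega(N):=\{0,1\}^k\times V/NV$.

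\begin{rem}\label{rem:linear}
Send $(\eta,f)$ to the vector $(f,1)$ in the $\eta$-th summand of $(V\oplus\Z)^{2^k}$. The action then extends to a linear one. Its image is finitely generated and virtually nilpotent, because the subgroup preserving all layers embeds in $(V\rtimes\Z^k)^{2^k}$. Therefore Lemma \ref{lem:orbit} applies to the orbits of any subgroup of $A(\cB)$ on $\Omega$, and likewise to the orbits of any subgroup of $A(\cB)^6$ on $\Omega^6$.
\end{rem}

Take the covering of the Salvetti complex of $A(\cB)$ associated with $\Omega$. For all $r$ and $a$, delete the edges labelled $t_{r,a}$ that start at a vertex with $\eta_r=1$, together with all cubes containing them. Call the result $X$. A letter commuting with $t_{r,a}$ does not change $\eta_r$, so a cube survives as soon as the edges at one of its corners do. Hence $X$ is a labelled complex. Observe that whether a word can be read from a vertex of $X$ depends only on the layer of this vertex. When it can be read, the endpoint is given by the above action.

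We need two subsets of $\cB$:
$$R:=\cB\setminus\{p_0,p_1\},\qquad W:=\{p_0,p_1\}\cup\{e_{0,\delta,\mu}\mid \delta\in\{0,1\},\ \mu\ne1\}.$$
For $P\in\{R,W\}$, let $X_P$ be the component of $o$ in the subcomplex formed by the cubes labelled by letters of $P$. The vertex set of $X_R$ is $\Omega$, and that of $X_W$ is $\{0\}\times U$. Put $\Lambda:=\pi_1(X,o)$ and $\Lambda_P:=\pi_1(X_P,o)$. Starting from $\Omega(N)$ instead of $\Omega$, we obtain compact labelled complexes $X(N)$ and $X_P(N)$.

\begin{lemma}\label{lem:finite}
Each of $X$, $X_R$ and $X_W$ is connected and homotopy equivalent to a finite complex.
\end{lemma}

\begin{proof}
Let $K$ be the product of $k$ bigons and a rose, where the $r$-th bigon has edges $t_{r,0},t_{r,1}$ and the rose has petals $p_0,p_1$. Forgetting $f$ and collapsing the $e$-edges defines a map $X\to K$. Consider a cube $\kappa$ of $K$, with initial vertex $\eta$. The part of $X$ over the interior of $\kappa$ is the product of this interior with a complex $M_\kappa$. Here $M_\kappa$ is a covering, with vertex set $V$, of the torus spanned by those $e$-letters that commute with all labels of $\kappa$.

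For at least one pair $(\e,\delta)$, these letters include $e_{\e,\delta,\mu}$ for all $\mu\in\mathcal M$, and the polynomials $\tau^{\e\eta}\mu$ form a basis of $V$. So $M_\kappa$ is connected, and is therefore homotopy equivalent to a compact torus.

Now $X$ is built in finitely many steps by attaching the spaces $\kappa\times M_\kappa$ along $\partial\kappa\times M_\kappa$. The class of spaces having the homotopy type of a finite complex is closed under such pushouts. This proves the claim for $X$. For $X_R$, omit the rose. For $X_W$, omit the bigons, replace $V$ by $U$, and use only the $e$-letters from $W$.
\end{proof}

For $f=\sum_\mu f_\mu\mu$ put $g(f):=\prod_\mu e_{0,0,\mu}^{f_\mu}$, and for $\eta\in\{0,1\}^k$ put $t^\eta:=\prod_r t_{r,0}^{\eta_r}$. Then $\gamma(\eta,f):=t^\eta g(f)$ labels a path from $o$ to $(\eta,f)$. This path lies in $X_P$ whenever its endpoint does, for $P\in\{R,W\}$. To the edge starting at $y$ and labelled by $s\in\cB$ we attach the element
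$$\lambda(y,s):=\gamma(y)\,s\,\gamma(y\cdot s)^{-1}\in\Lambda.$$
These elements generate $\Lambda$.

\begin{lemma}\label{lem:periodic}
{\rm(a)} The group $\Lambda$ is generated by $\Lambda_R$ and $\Lambda_W$.

{\rm(b)} Let $\pi$ be a homomorphism from $\Lambda$ to a finite group whose order divides $N$. Then $\pi(\lambda(y,s))$ depends only on $s$ and on the image of $y$ in $\Omega(N)$.
\end{lemma}

\begin{proof}
Let $y=(\eta,f)$. If $s$ is an $e$-letter, then $\lambda(y,s)$ lies in $\Lambda_R$ and does not depend on $f$, since $e$-letters commute.

Otherwise write $y\cdot s=(\eta',f')$, and note that $f'$ is a linear function of $f$. Choose $(\e,\delta)$ so that $s$ commutes with $e_{\e,\delta,\mu}$ for all $\mu$. Let $h(f)$ be the unique element of $\langle e_{\e,\delta,\mu}\mid\mu\in\mathcal M\rangle$ that translates the layer $\eta$ by $f$. As $h(f)$ commutes with $s$, it translates the layer $\eta'$ by $f'$. Hence
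$$\lambda(y,s)=\bigl[t^\eta g(f)h(f)^{-1}(t^{\eta})^{-1}\bigr]\ \lambda((\eta,0),s)\ \bigl[t^{\eta'}h(f)g(f')^{-1}(t^{\eta'})^{-1}\bigr].$$
As functions of $f$, both brackets are homomorphisms $V\to\Lambda_R$, which proves (b). The middle factor lies in $\Lambda_R$ if $s$ is a $t$-letter, and equals $s\in\Lambda_W$ if $s=p_\delta$. This proves (a).
\end{proof}

\section{Main construction}\label{sec:constr}

Take six copies of the building block, indexed by $i\in\Z/6\Z$, and denote their data by $\cB_i,X_i,\Lambda_i,R_i,W_i$. Say that $i$ and $j$ are \emph{adjacent} if $i-j$ is odd. Note that adjacent indices have no common neighbour. Set
$$P_{i,i+1}:=W_i,\qquad P_{i,i+3}:=W_i,\qquad P_{i,i-1}:=R_i.$$
For adjacent $i,j$, let $X_{ij}\subseteq X_i$ and $\Lambda_{ij}\le\Lambda_i$ be the complex and the group corresponding to the set $P_{ij}$.

Let $A$ be the right angled Artin group on $\cA:=\bigsqcup_i\cB_i$ with the following commuting pairs: those inside each $\cB_i$, and all pairs in $P_{ij}\times P_{ji}$ for adjacent $i,j$. It acts on $\Omega^6$ through its natural map to $\prod_iA(\cB_i)$.

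In the product $\Pi:=\prod_iX_i$, regard every subproduct as a subcomplex by setting the remaining coordinates equal to $o$. We write $o$ for the base point of $\Pi$ as well. Define
$$Y:=\bigcup_iX_i\ \cup\bigcup_{i,j\text{ adjacent}}X_{ij}\times X_{ji}\ \subseteq\ \Pi,\qquad T=T(k,d):=\pi_1(Y,o).$$
The same formula, applied to the complexes $X_i(N)$, defines a compact connected complex $Y(N)$. Reduction modulo $N$ is a label-preserving map $Y\to Y(N)$, written $y\mapsto\bar y$.

The next property, for $Y$ and for $Y(N)$, is immediate from the definition:
\begin{itemize}
\item[$(*)$] if $y_i\ne o$ and some edge at $y$ has its letter in $\cB_j$, where $j\ne i$, then $j$ is adjacent to $i$, this letter belongs to $P_{ji}$, and $y\in X_{ij}\times X_{ji}$.
\end{itemize}

\begin{lemma}\label{lem:labelled}
The complexes $Y$ and $Y(N)$ are labelled over $\cA$. In particular, $T\le\pi_1(Y(N),\bar o)\le A$.
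\end{lemma}

\begin{proof}
The argument is the same in both cases. Each of the pieces $X_i$ and $X_{ij}\times X_{ji}$ is labelled. So it is enough to show that any family of edges at a vertex $y$, with pairwise commuting letters, lies in a single piece. These letters come from one block or from two adjacent blocks.

Suppose that they all belong to $\cB_j$. If $y\in X_j$, the edges lie in $X_j$. Otherwise $y_i\ne o$ for some $i\ne j$, and the edges lie in $X_{ij}\times X_{ji}$ by $(*)$.

Suppose that both $\cB_i$ and $\cB_j$ occur. Then all the letters belong to $P_{ij}\cup P_{ji}$. Since $i$ and $j$ have no common neighbour, $(*)$ shows that $y_m=o$ for $m\ne i,j$. Thus either $y=o$ or $(*)$ applies to the pair $i,j$. In both cases $y\in X_{ij}\times X_{ji}$, and this piece contains all the edges.
\end{proof}

\begin{prop}\label{prop:typeF}
The group $T$ is of type $F$ and maps onto $\Z$. It is generated by the subgroups $\Lambda_{ji}$, where $i\in\Z/6\Z$ and $j\in\{i+1,i+3\}$.
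\end{prop}

\begin{proof}
The aspherical complex $Y$ is obtained from the wedge $\bigvee_iX_i$ by attaching the nine products $X_{ij}\times X_{ji}$ along $X_{ij}\vee X_{ji}$. By Lemma \ref{lem:finite} it has the homotopy type of a finite complex.

By van Kampen's theorem, $T$ is generated by the groups $\Lambda_j$. By Lemma \ref{lem:periodic}(a), $\Lambda_j$ is generated by $\Lambda_{j,j-1}$ and $\Lambda_{j,j+3}$, and both of these are on our list. Finally, the letter $p_0\in\cB_0$ belongs to $T$, so its exponent sum maps $T$ onto $\Z$.
\end{proof}

\section{Conjugacy separability of $T$}\label{sec:cs}

In this section $w\in A$ is a non-trivial cyclically reduced word, and $G:=C_A(w)=Z\times A_\Sigma$ as in \eqref{eq:cent}. By Lemma \ref{lem:loops}, we have to understand which vertices of $\Fix(w)$ are joined by paths with labels in $G$.

For $y$ in $\Omega^6$ or in $\Omega(N)^6$, define
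$$J(y):=\{i\mid (y\cdot z)_i\ne o\text{ for some }z\in Z\}.$$
Thus $i\notin J(y)$ if and only if $y_i=o$ and $Z$ fixes $y_i$. In particular, this condition depends only on $y_i$, and $J(\bar y)\subseteq J(y)$.

Let $y\in\Fix(w)\subseteq Y$. Along any path, the change in a layer coordinate $\eta_r$ equals the total exponent sum of the corresponding letters $t_{r,0},t_{r,1}$. Since all powers of any $z\in Z$ are readable at $y$, these sums vanish for $z$, and so $Z$ preserves layers. It therefore acts on each layer by commuting unipotent maps, and $z\mapsto(y\cdot z)_i$ is a polynomial map on $Z\cong\Z^l$. Finitely many non-zero polynomial maps do not all need to vanish in turn: there is a point at which none of them does. Hence
\begin{equation}\label{eq:generic}
\text{there is $z\in Z$ such that $(y\cdot z)_i\ne o$ for all $i\in J(y)$.}
\end{equation}
As $y\cdot z\in Y$, the set $J(y)$ is empty, a singleton $\{i\}$, or a pair $\{i,j\}$ of adjacent indices. In these three cases we define, respectively,
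$$\Sigma_y:=\emptyset,\qquad\Sigma_y:=\Sigma\cap\cB_i,\qquad\Sigma_y:=\Sigma\cap(P_{ij}\cup P_{ji}),$$
and we put $G_y:=Z\times A_{\Sigma_y}$. Below, $y\cdot G_y$ denotes the orbit of $y$ in $\Omega^6$.

\begin{lemma}\label{lem:paths}
{\rm(a)} Let $y\in\Fix(w)\subseteq Y$. Consider the paths in $\Pi$ that start at $y$ and are labelled by concatenations of the words $w_a^{\pm1}$ and of letters from $\Sigma_y^{\pm1}$. All of these paths lie in $Y$, and their endpoints are precisely the points of $y\cdot G_y$.

{\rm(b)} Let $v$ be a vertex of $\Fix(w)$ in $Y$ or in $Y(N)$, and suppose that $J(v)$ contains adjacent indices $i,j$. If an edge at $v$ has its letter in $\Sigma$, then this letter belongs to $P_{ij}\cup P_{ji}$.
\end{lemma}

\begin{proof}
(a) First let $u$ be a word over $\Sigma_y^{\pm1}$ that can be read from $y$ in $\Pi$. We claim that it can be read from $y$ in $Y$. This is clear when $|J(y)|\le1$. When $J(y)=\{i,j\}$, take $z$ as in \eqref{eq:generic}, so that $y\cdot z\in X_{ij}\times X_{ji}$. The vertices $y$ and $y\cdot z$ have the same layers. So $u$ can be read from $y\cdot z$ in $\Pi$, and this path stays in $X_{ij}\times X_{ji}\subseteq Y$. The claim now follows from Lemma \ref{lem:loops}(a).

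The same lemma allows us to insert the words $w_a^{\pm1}$, which preserve layers, at any place in $u$. This proves the first assertion. The second one holds because every $t$-letter acts as an involution, and at each vertex of $\Pi$ either this letter or its inverse can be read.

(b) Let the letter be $s\in\cB_m$. By Lemma \ref{lem:loops}(a), it labels an edge at $v\cdot z$ for every $z\in Z$. Choose $z$ with $(v\cdot z)_i\ne o$. By $(*)$, either $m=i$, or $m$ is adjacent to $i$ and $s\in P_{mi}$. The same is true with $j$ in place of $i$. Since $m$ cannot be adjacent to both $i$ and $j$, we get $s\in P_{ij}\cup P_{ji}$.
\end{proof}

If $y'\in y\cdot G_y$, then $J(y')\subseteq J(y)$. Call a vertex $y\in\Fix(w)\subseteq Y$ \emph{minimal} if $J(y')=J(y)$ for all $y'\in y\cdot G_y$. Since $G_y$ centralizes $Z$, this is equivalent to the condition
\begin{equation}\label{eq:minimal}
\text{for each $i\in J(y)$, either $Z$ does not fix $y_i$, or $o\notin y_i\cdot G_y$.}
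\end{equation}
By Lemma \ref{lem:paths}(a) and induction on $|J(y)|$, every vertex of $\Fix(w)$ is joined to a minimal one by a path in $Y$ with label in $G$.

\begin{lemma}\label{lem:separate}
Suppose that $y,y'\in\Fix(w)$ are not joined in $Y$ by a path with label in $G$. Then, for some $N$, the vertices $\bar y,\bar y'$ are not joined in $Y(N)$ by a path with label in $G$.
\end{lemma}

\begin{proof}
We may assume that $y$ and $y'$ are minimal and that $|J(y)|\ge|J(y')|$. Then $J(y)\ne\emptyset$, since otherwise $y=y'=o$. By Lemma \ref{lem:paths}(a), $y'\notin y\cdot G_y$. Using Remark \ref{rem:linear}, choose $N$ so that $\bar y'\notin\bar y\cdot G_y$ and the alternatives in \eqref{eq:minimal} remain true modulo $N$. The latter implies that
\begin{equation}\label{eq:persist}
J(v)\supseteq J(y)\quad\text{for all }v\in\bar y\cdot G_y.
\end{equation}
Suppose that a path with label in $G$ joins $\bar y$ to $\bar y'$ in $Y(N)$. We can take its label to be $zu$, where $z\in Z$ and $u$ is a word over $\Sigma^{\pm1}$.

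Assume first that $|J(y)|=2$. Follow $u$ from $\bar y\cdot z$, one letter at a time. By \eqref{eq:persist} and Lemma \ref{lem:paths}(b), each successive letter belongs to $\Sigma_y^{\pm1}$, so we never leave $\bar y\cdot G_y$. This contradicts the choice of $N$.

Now assume that $J(y)=\{i\}$. Let $u_i$ be obtained from $u$ by deleting the letters outside $\cB_i$, and put $v:=\bar y\cdot zu_i\in\bar y\cdot G_y$. The points $v$ and $\bar y'$ have the same $i$-th coordinate. By \eqref{eq:persist}, $i\in J(\bar y')\subseteq J(y')$, and therefore $J(y')=\{i\}$. So all the other coordinates of $\bar y'$ are equal to $o$, as are those of $v$. Thus $\bar y'=v$, which is again a contradiction.
\end{proof}

\begin{prop}\label{prop:cs}
The group $T$ is conjugacy separable.
\end{prop}

\begin{proof}
Let $x,x'\in T$ be non-conjugate in $T$. We claim that they are non-conjugate in $\pi_1(Y(N),\bar o)$ for some $N$. If they are not conjugate in $A$, any $N$ will do. Otherwise both are non-trivial, and we choose $w,g,g'$ as in Lemma \ref{lem:loops}(b). The same $w,g,g'$ serve for $Y(N)$, so the claim follows from Lemmas \ref{lem:loops}(c) and \ref{lem:separate}.

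By Lemma \ref{lem:compact}, the images of $x$ and $x'$ are non-conjugate in some finite quotient of $\pi_1(Y(N),\bar o)$. Restricting the quotient map to $T$ finishes the proof.
\end{proof}

\section{Subgroups of finite index}\label{sec:fi}

Let $S$ be a proper finite index subgroup of $T$. Denote its normal core by $S_0$ and put $M:=|T:S_0|$. By Proposition \ref{prop:typeF} there are $i$, $j\in\{i+1,i+3\}$ and an element
$$a\in\Lambda_{ji}\setminus S_0 .$$
Since $P_{ij}=W_i$, the element $a$ commutes with every letter of $W_i$.

We now work in the $i$-th block and drop the index $i$ from its letters. For $f\in V$, define
$$x_f:=g(f)\,p_0^Mp_1^M\,g(f)^{-1}=\lambda((0,f),p_0)^M\,\lambda((0,f),p_1)^M\in S_0.$$
Also put $q:=1+\xi_1^2+\dots+\xi_k^2$.

\begin{lemma}\label{lem:witness}
Let $f\in V$.
\begin{itemize}
\item[(a)] For every $n\in\Z^k$, the elements $x_f$ and $x_{\tau^nf}$ are conjugate in $T$.
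\item[(b)] If $f(0)=0$, then $x_f$ commutes with $a$.
\item[(c)] If $f$ is divisible by $q$ and has no zeros in $\Z^k$, then $C_T(x_f)=\langle x_f\rangle\le S_0$.
\end{itemize}
\end{lemma}

\begin{proof}
Set $w:=p_0^Mp_1^M$.

(a) The word $\prod_r(t_{r,1}t_{r,0}^{-1})^{n_r}$ commutes with $w$ and labels a path from $(0,f)$ to $(0,\tau^nf)$. Apply Lemma \ref{lem:loops}(c).

(b) In this case $x_f$ is a word in the letters of $W_i$.

(c) Observe first that $\tau^nf\ne f$ for $n\ne0$. Otherwise $f$ would be constant on every real line parallel to $n$. On such a line $f$ is a multiple of a polynomial of degree $2$, so it would vanish identically, giving $f=0$.

For our $w$, formula \eqref{eq:cent} has $Z=\langle w\rangle$. No $e$-letter of $\cB_i$ commutes with both $p_0$ and $p_1$. So $\Sigma$ consists of the $t$-letters of $\cB_i$, together with $P_{i+1,i}$ and $P_{i+3,i}$.

Starting from $(0,f)\in X_i$, the $t$-letters of $\cB_i$ lead only to vertices of the form $(\eta,\tau^nf)$. As $f(n)\ne0$, none of these is a vertex of $X_{i,i+1}=X_{i,i+3}$, whose vertex set is $\{0\}\times U$. By $(*)$, no other letter of $\Sigma$ can be read at any of them.

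Hence a closed path at $(0,f)$, labelled by a word over $\Sigma^{\pm1}$, uses only $t$-letters of $\cB_i$. It projects to a loop in the product of the $k$ bigons. If this loop has class $n\in\Z^k$, then $\tau^nf=f$, and so $n=0$. Thus the loop is null-homotopic and its label is trivial in $A$. Lemma \ref{lem:loops}(c) now gives $C_T(x_f)=\langle x_f\rangle$.
\end{proof}

The following remark will be used twice.

\begin{rem}\label{rem:nonconj}
If $x\in S_0$, $C_T(x)\le S$ and $b\in T\setminus S$, then $x$ and $x^b$ are not conjugate in $S$. Indeed, $x^b=x^s$ with $s\in S$ would give $bs^{-1}\in C_T(x)\le S$.
\end{rem}

\begin{prop}\label{prop:noncs}
The group $S$ is not conjugacy separable.
\end{prop}

\begin{proof}
Let $f:=(2\xi_1+1)(3\xi_1+1)q$, which belongs to $V$ because $d\ge4$. This polynomial has no zeros in $\Z^k$. By the Chinese remainder theorem, it has a zero modulo every positive integer.

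For each $N\ge2$ choose $n\in\Z^k$ with $f(n)\equiv0 \pmod{N!}$. Put $f':=\tau^nf$ and $f'':=f'-f(n)\in U$. By Lemma \ref{lem:periodic}(b), the elements $x_{f'}$ and $x_{f''}$ have the same image in every quotient of $T$ of order at most $N$. By Lemma \ref{lem:witness}(a),(b), there is therefore a conjugate $a_N$ of $a$ in $T$ that commutes with $x_f$ in all of these quotients.

Infinitely many of the $a_N$ lie in a single coset $b_0S_0$, and $b_0\notin S_0$ because $a\notin S_0$. As $S_0$ is the core of $S$, there is $c\in T$ such that $b:=b_0^c\notin S$. Set $x:=x_f^c$. By Lemma \ref{lem:witness}(c) and Remark \ref{rem:nonconj}, the elements $x,x^b\in S_0$ are not conjugate in $S$.

Consider any finite quotient of $S$. Its kernel contains a finite index normal subgroup $L$ of $T$. Choose $N\ge|T:L|$ with $a_N\in b_0S_0$, and write $a_N^c=bs$, where $s\in S_0$. Then $(x^b)^s\equiv x$ modulo $L$. So $x$ and $x^b$ become conjugate in the given quotient of $S$.
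\end{proof}

\section{The conjugacy problem}\label{sec:cp}

So far the parameters $k$ and $d$ have been arbitrary. They determine which of the alternatives (A) and (B) we obtain.

\begin{prop}\label{prop:unsolv}
For suitable $k$ and $d$, every proper finite index subgroup of $T(k,d)$ has unsolvable conjugacy problem.
\end{prop}

\begin{proof}
By the theorem of Davis, Putnam, Robinson and Matiyasevich \cite{Mat}, there is a polynomial $\Delta\in\Z[\nu,\xi_1,\dots,\xi_k]$ for which the set of $\nu\in\N$ such that $\Delta(\nu,\cdot)$ has a zero in $\Z^k$ is not recursive. Take this $k$ and any $d\ge\max\{4,\deg\Delta+2\}$.

Let $S$ be a proper finite index subgroup, and keep the notation of Section \ref{sec:fi}. Fix a transversal $\mathcal C$ of $S_0$ in $T$. Given $\nu$, put $f:=\Delta(\nu,\cdot)\,q$ and $x:=x_f$. We claim that $f$ has a zero in $\Z^k$ if and only if there are $c\in\mathcal C$ and $b\in\mathcal C\setminus S$ such that $x^c$ and $x^{cb}$ are conjugate in $S$.

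If $f$ has no zeros, there are no such $b,c$, by Lemma \ref{lem:witness}(c) and Remark \ref{rem:nonconj}. If $f$ has a zero, then by Lemma \ref{lem:witness}(a),(b) the element $x$ commutes with a conjugate $a'$ of $a$. Since $a'\notin S_0$, some $c\in\mathcal C$ satisfies $a'^{\,c}\notin S$. Write $a'^{\,c}=bs$ with $b\in\mathcal C\setminus S$ and $s\in S_0$. Then $(x^{cb})^s=x^c$, which proves the claim.

The word problem in $A$ is solvable, so from $\nu$ one can compute words for all the elements $x^c,x^{cb}$ in a fixed finite generating set of $S$. A solution of the conjugacy problem in $S$ would therefore decide a non-recursive set.
\end{proof}

From now on $k=1$. Fix an epimorphism $\pi$ from $T$ onto a finite group $\Phi$, and a multiple $N\ge2$ of $|\Phi|$. Our aim is to compute the images of centralizers under $\pi$.

To the edge of $\Pi$ that starts at $y$ and is labelled by $s\in\cB_i$, assign the \emph{value} $\pi(\lambda(y_i,s))\in\Phi$. The reversed edge gets the inverse value, and the value of a path is the product of the values of its edges. By Lemma \ref{lem:periodic}(b), the values of edges are given by a finite table, which we regard as known.

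For a vertex $y\in Y$ set $\gamma(y):=\prod_i\gamma(y_i)$. At most two factors are non-trivial, they commute, and $\gamma(y)$ labels a path in $Y$ from $o$ to $y$. If an edge of $X_{ij}\times X_{ji}$ at $y$ has its letter in $P_{ij}$, then $\gamma(y_j)\in A_{P_{ji}}$ commutes with this letter and with the elements $\gamma(v)$, $v\in X_{ij}$. It follows that
\begin{equation}\label{eq:value}
\text{a path in $Y$ from $y$ to $y'$ with label $h$ has value } \pi\bigl(\gamma(y)h\gamma(y')^{-1}\bigr).
\end{equation}

\begin{lemma}\label{lem:compute}
Given a vertex $y\in\Pi$ and words $u_1,\dots,u_m$, call a path in $\Pi$ \emph{admissible} if it starts at $y$ and its label is a concatenation of the words $u_1^{\pm1},\dots,u_m^{\pm1}$. One can compute the set of values of the admissible paths
\begin{itemize}
\item[(a)] that end at a given vertex $y'$;
\item[(b)] whose endpoint has its $i$-th coordinate in $X_{ij}$, for given adjacent $i,j$.
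\end{itemize}
\end{lemma}

\begin{proof}
Form a finite graph with vertex set $\Omega(N)^6\times\Phi$ as follows. Whenever $u_r$ labels a path from $v$ in $\prod_iX_i(N)$, with value $\psi$, draw an edge labelled $u_r$ from $(v,\varphi)$ to $(v\cdot u_r,\varphi\psi)$. Readability in $\Pi$ depends only on layers, so admissible paths correspond to paths from $(\bar y,1)$ in this graph. This already settles (b) when $P_{ij}=R_i$, since then there is no condition on the endpoint.

The labels of the paths from $(\bar y,1)$ to any given vertex of its component form a coset $Hh$ in $A$. Here $H$ is the group of labels of closed paths at $(\bar y,1)$, and we can compute $h$ and a finite generating set of $H$. So it is enough to decide whether $y'\in y\cdot Hh$, and whether $y_i\cdot Hh$ meets $\{0\}\times U$. The first question is decidable by Remark \ref{rem:linear}.

For the second, write $y_i=(\eta,f)$. The group $H$ preserves the layer $\eta$ and acts on it through a subgroup of $V\rtimes\Z$. By the Euclidean algorithm, we can generate this subgroup by one affine map $\theta$, with linear part $\tau^n$, and by some translations $b_1,\dots,b_l\in V$. Let $V_0\le V$ be spanned by the elements $(\tau^n-1)^cb_r$, where $0\le c\le d$ and $1\le r\le l$. Then $V_0$ is invariant under $\tau^{\pm n}$, and the $H$-orbit of $f$ is $\bigcup_{\nu\in\Z}(f\cdot\theta^\nu+V_0)$.

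The element $h$ maps the layer $\eta$ affinely onto some layer. If the latter is not $0$, the answer is negative. Otherwise, the constant terms of the polynomials in $y_i\cdot Hh$ form the set $\bigcup_{\nu\in\Z}(Q(\nu)+D\Z)$. Here $D\ge0$ is a computable integer and, because $\theta$ is unipotent, $Q$ is a computable integer-valued polynomial in one variable. We have to decide whether $Q(\nu)\in D\Z$ for some $\nu$. For $D>0$ this is a finite check, and for $D=0$ it asks whether $Q$ has an integer root. Both are decidable.
\end{proof}

\begin{lemma}\label{lem:centralizer}
There is an algorithm which, given $x\in T$, computes $\pi(C_T(x))$.
\end{lemma}

\begin{proof}
We may assume that $x\ne1$. Compute $w$ and $g$ as in Lemma \ref{lem:loops}(b), then the decomposition \eqref{eq:cent} and the vertex $y=o\cdot g$. Condition \eqref{eq:minimal} is decidable by Remark \ref{rem:linear}. If it fails, a search finds a path to a vertex with a smaller set $J$, as in Lemma \ref{lem:paths}(a). So we may assume that $y$ is minimal. By Lemma \ref{lem:loops}(c) and \eqref{eq:value}, it suffices to compute the group $L$ of values of closed paths in $Y$ at $y$ with labels in $G$.

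Let $L_0\le L$ consist of the values of those closed paths that have the form described in Lemma \ref{lem:paths}(a). It is computable by Lemma \ref{lem:compute}(a). Any element of $L$ is the value of a closed path with label $zu$, where $z\in Z$ and $u$ is a word over $\Sigma^{\pm1}$.

If $|J(y)|=2$, then $u$ is a word over $\Sigma_y^{\pm1}$, by minimality and Lemma \ref{lem:paths}(b). In this case $L=L_0$.

If $|J(y)|\le1$, let $u'$ be obtained from $u$ by deleting the letters outside $\Sigma_y$. Then $zu'$ also labels a closed path at $y$. Hence $L=L_0L_1$, where $L_1$ is the group of values of closed paths at $y$ labelled by words over $\Sigma^{\pm1}$. It remains to compute $L_1$.

Let a superscript $\Sigma$ denote the subcomplex formed by all vertices and all cubes labelled by letters of $\Sigma$. The vertex $y$ lies in some $X_i$. We can decide whether it is joined to $o$ in $X_i^\Sigma$, and if it is, then after conjugating $L_1$ by a computable element we may assume that $y=o$. Let $I$ be the set of all six indices if $y=o$, and $I:=\{i\}$ otherwise. For $i\in I$ let $C_i$ be the component of $y$ in $X_i^\Sigma$. The component of $y$ in $\bigvee_iX_i^\Sigma$ is then $\bigcup_{i\in I}C_i$.

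The complex $Y^\Sigma$ is obtained from $\bigvee_iX_i^\Sigma$ by adding the products $D\times D'$, where $D$ and $D'$ are components of $X_{ij}^\Sigma$ and $X_{ji}^\Sigma$. Such a product is a separate component of $Y^\Sigma$ if neither factor contains $o$. It is attached along $D\times\{o\}$ if only $D'$ contains $o$ (and symmetrically), and along $D\vee D'$ if both factors do. By van Kampen's theorem, $L_1$ is therefore generated by
\begin{itemize}
\item the values of closed paths at $y$ in $C_i$, for $i\in I$;
\item the elements $\varphi\psi\varphi^{-1}$, where $i\in I$, $j$ is adjacent to $i$, $\varphi$ is the value of a path in $C_i$ from $y$ to a vertex of $X_{ij}$, and $\psi$ is the value of a closed path at $o$ in $X_{ji}^\Sigma$.
\end{itemize}
Here we used that the value of an edge in the $j$-th direction does not depend on the $i$-th coordinate. All of these values are computable by Lemma \ref{lem:compute}.
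\end{proof}

\begin{prop}\label{prop:solv}
Every finite index subgroup $S$ of $T(1,d)$ has solvable conjugacy problem.
\end{prop}

\begin{proof}
Let $\pi$ be the quotient map by the normal core of $S$, and let $x,x'\in S$. By Propositions \ref{prop:typeF} and \ref{prop:cs} and Mal'cev's theorem, we can decide whether $x$ and $x'$ are conjugate in $T$. If they are, we find $h\in T$ with $x^h=x'$ by enumeration. The two elements are then conjugate in $S$ if and only if $\pi(C_T(x))\pi(h)$ meets $\pi(S)$, and Lemma \ref{lem:centralizer} allows us to check this.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $k\ge1$, $d\ge4$ and $T=T(k,d)$. By Lemma \ref{lem:labelled}, $T$ is a subgroup of a right angled Artin group. By Proposition \ref{prop:typeF}, it is of type $F$ and maps onto $\Z$, so it has subgroups of every finite index. It is conjugacy separable by Proposition \ref{prop:cs}, while none of its proper finite index subgroups is, by Proposition \ref{prop:noncs}. The group $T(1,4)$ satisfies (A) by Proposition \ref{prop:solv}, and the group from Proposition \ref{prop:unsolv} satisfies (B).
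\end{proof}

\end{document}
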